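\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spam}{\operatorname{Spam}}

\title{Timing Games without Symmetry:\\ All equilibria of probabilistic backrunning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the timing game of Mazorra, Schlegel and Mamageishvili, $n$ players pay for each action they take, and the first action after a random, unobserved time wins a prize. Those authors determined the symmetric equilibrium for equal costs. We characterize all Nash equilibria, for equal and for unequal costs. A player makes a profit if and only if her cost is strictly the lowest, and nobody whose cost exceeds the second lowest ever acts. If the two lowest costs agree, we list the equilibria explicitly. If the three lowest costs are distinct, payoffs and action intensities are unique. For equal costs $c$, every equilibrium generates between $1/c-1$ and $1/c$ actions in expectation, and both bounds are sharp. In the symmetric equilibrium this ``spam'' strictly decreases with the number of players.
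\end{abstract}
\textbf{Keywords:} Probabilistic MEV; Asymmetric equilibria; Rent dissipation; Spam.

\section{Introduction}
On many blockchains, an arbitrageur who wants to trade directly behind an oracle update cannot see the update in time to react. She can instead send transactions blindly and pay a fee for each of them. Mazorra, Schlegel and Mamageishvili~\cite{MSM} model this as a game in which every player selects a finite set of times. For $n$ players with a common cost, their main theorem states that there is exactly one symmetric equilibrium, that it leaves no profit, and that a player's first action determines her later ones.

The theorem does not say whether players could keep part of the prize by adopting different roles, for instance by taking turns or by acting at different frequencies. Nor does it cover players with different costs. In the conclusions of~\cite{MSM}, zero profit and the spam bounds are conjectured to extend to asymmetric equilibria, while a complete characterization and the case of heterogeneous players are left open. These are the questions of the present paper. The simplest instance already shows that there is more to find than the symmetric equilibrium.

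\paragraph{Motivating example}
Let two players have cost $c=1/2$, and let the opportunity be uniform on $[0,1]$. In the symmetric equilibrium, each player acts at most once, and does so by time $x\in[1/2,1]$ with probability $\log(2x)$. Every action in $[1/2,1]$ breaks even. Now let player~1 act at time $1$ whenever she would otherwise have stayed out. She still breaks even, and the return to player~2 at times before $1$ is unchanged, so this is again an equilibrium. Profits remain zero. However, the expected number of actions is now $1+\log 2$, which exceeds the upper bound $3/2$ proved in~\cite{MSM} for symmetric play.\qed

\medskip
We show that, for equal costs, there are exactly two sources of asymmetry. One player may use the deadline as in the example, and all but two players may exit at times of their choice. Nobody enters late or returns after a pause, and nobody makes a profit. The last statement depends on the boundary of the time interval: it is false if time runs on a circle (Remark~\ref{rem:circle}).

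The paper is organized as follows. Section~\ref{sec:model} defines the game with individual costs. Section~\ref{sec:analysis} states and proves the characterization. Its central step compares the action intensities of two players through the total variation of their difference. Section~\ref{sec:spam} gives spam bounds for all equilibria, proves the monotonicity in $n$ that was observed numerically in~\cite{MSM}, and quantifies the effect of a cost advantage.

\subsection{Related Work}
The closest work is~\cite{MSM}. Besides the model, we take from it the expression of payoffs through void probabilities, the continuation value, the increasing differences property of consecutive actions, and the verification of zero-profit equilibria by single actions. Its proof of zero profit uses that a player and her opponents have the same law, and Lemma~\ref{lem:compare} below is what replaces this. We do not use the main theorem of~\cite{MSM}; it is a special case of ours.

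Lotker, Patt-Shamir and Tuttle~\cite{LPT} study a time-reversed game in which each player has exactly one action. They characterize equilibrium completely for two players and treat the symmetric equilibrium for more players.

Our answer resembles the one that Baye, Kovenock and de Vries~\cite{BKV} obtained for the all-pay auction with complete information. There, too, only a strictly strongest player earns a rent, and ties among players produce a continuum of asymmetric equilibria. Siegel~\cite{Siegel} characterizes payoffs in a large class of contests with one-dimensional scores. Those arguments use a score that wins for sure, which has no counterpart when strategies are sets of times.

Other recent models of spam address its volume rather than its timing. Wang et al.~\cite{Wang} study the role of block capacity and fees, and Wu and \"Oz~\cite{WO} study competition between targeted and probabilistic search. In these models competitive entry drives profits to zero. Our results show that, in the timing game, two equally efficient players suffice for this in every equilibrium.

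\section{Model}\label{sec:model}
We use the game of~\cite{MSM} with individual costs.
\begin{enumerate}
\item \textbf{The Environment.} An opportunity of value $1$ arrives at a time $T$ that is uniform on $[0,1]$.\footnote{Any absolutely continuous and strictly increasing distribution function reduces to this case when it is used as a change of time, as in~\cite{MSM}. Individual values for the opportunity are covered by dividing each player's cost by her value.}
\item \textbf{Players and Strategies.} Each of $n\ge2$ players chooses a finite set $N_i\subseteq[0,1]$ of action times. A mixed strategy $\sigma_i$ is the law of a random finite set. The sets $N_1,\dots,N_n$ and $T$ are independent.
\item \textbf{Payoffs.} The first action at or after $T$, if there is one, wins the opportunity, and ties are broken uniformly. Player $i$ pays $c_i$ per action, and $u_i$ denotes her expected payoff. We assume
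\[
0<c_1\le c_2\le\dots\le c_n,\qquad c:=c_2<1 .
\]
\end{enumerate}

\paragraph{Equilibrium.} An equilibrium is a Nash equilibrium in mixed strategies. We impose no symmetry or regularity.

\paragraph{Social cost.} As in~\cite{MSM}, $\Spam(\sigma):=\sum_i\E|N_i|$.

\subsection{Notation \& Preliminaries}
Let $\Lambda_i(A):=\E|N_i\cap A|$ be the intensity measure of player $i$, and let $S_i$ be its support. For a measure $\Lambda$ we abbreviate $\Lambda((t,x))$ to $\Lambda(t,x)$, and likewise for half-open intervals. For a signed measure $D$, we write $|D|$ for its variation measure and $\|D\|$ for the mass of $|D|$. For $0\le t\le x\le1$ put
\[
v_i(t,x):=\Pr[N_i\cap(t,x)=\emptyset],\qquad V_i:=\prod_{j\ne i}v_j,\qquad w_i(a,b):=\int_a^bV_i(t,b)\,dt,
\]
and let $V_i(t,\infty)=w_i(a,\infty)=0$.

An action at time $0$ only incurs a cost, so we consider sets $M\subseteq(0,1]$. A \emph{gap} of $M$ is a pair $(a,b)$ of consecutive elements of $M\cup\{0,\infty\}$. If $i$ won all ties, her payoff from $M$ would be
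\[
\bar u_i(M):=\sum_{(a,b)\text{ gap of }M}w_i(a,b)-c_i|M|\ \ge\ u_i(M,\sigma_{-i}).
\]
Call $M$ \emph{optimal} for $i$ if it maximizes $\bar u_i$. Shifting $M$ slightly to the left avoids the countably many atoms of the opponents, and $V_i(t,\cdot)$ is left-continuous. Hence $\bar u_i$ and $u_i(\cdot,\sigma_{-i})$ have the same supremum. In an equilibrium, therefore, $N_i$ is almost surely optimal and satisfies $u_i(N_i,\sigma_{-i})=\bar u_i(N_i)$. Every gap $(a,b)$ of an optimal set has length at least $c_i$, since otherwise deleting $b$ would raise $\bar u_i$.

Finally, let two sets have gaps $(a,b)$ and $(a',b')$ with $a\le a'<b'\le b$. Exchanging their tails, which start at $b$ and $b'$, preserves the total number of actions. It changes the sum of their values by
\begin{equation}\label{eq:exchange}
w_i(a,b')+w_i(a',b)-w_i(a,b)-w_i(a',b')=\int_a^{a'}\bigl(V_i(t,b')-V_i(t,b)\bigr)dt\ \ge\ 0 .
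\end{equation}
This is the increasing differences property of~\cite{MSM}.

\section{Equilibrium Analysis}\label{sec:analysis}
Equilibria are easiest to describe on a clock that counts the expected number of actions of the most active player. The description uses the following data:
\begin{itemize}
\item a number $L>0$ and an increasing homeomorphism $Q:[0,L]\to[c,1]$, which gives the time $Q(s)$ at which the clock reads $s$;
\item a number $m\in[0,1)$, the probability that player 1 acts at time $1$;
\item a nondecreasing $1$-Lipschitz function $B$ on $[0,L]$ with $B(0)=0$;
\item exit readings $s_2=L$ and $s_3,\dots,s_n\in[0,L]$, with $s_j=0$ whenever $c_j>c$.
\end{itemize}
Extend $Q$ and $B$ as constants beyond $L$. Put $Q=0$ on $(-\infty,0)$, so that $dQ$ has an atom of mass $c$ at $0$. The \emph{reading} at time $t$ is $F(t):=Q^{-1}(t)\in[0,L]$ for $t\in[c,1]$, and $F(t):=0$ for $t<c$. Thus $F$ maps Lebesgue measure on $[0,1]$ to $dQ$. Let $B_j(s):=B(s\wedge s_j)$. A \emph{clock profile} with these data is a strategy profile with two properties:
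\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $N_1$ has the law of $\{Q(\xi+k):k\in\mathbb Z_{\ge0},\ \xi+k<L+m\}$, where $\xi$ is uniform on $[0,1)$.
\item\label{C2} For $j\ge2$, $\Lambda_j[0,Q(s)]=B_j(s)$ for $s\in[0,L]$, and almost surely the readings of any two actions of $j$ differ by at least $1$.
\end{enumerate}
Such profiles exist for all data. To obtain \ref{C2}, take an independent copy of $\xi$ and keep each reading $s=\xi+k<L$ with probability $B_j'(s)$.

For $0\le r\le s\le r+1$ define
\[
P(r,s):=\prod_{j\ge3}\bigl(1-B_j(s)+B_j(r)\bigr),\qquad W(r,s):=\bigl(1-B(s)+B(r)\bigr)P(r,s).
\]
Let $\theta:=L+m-1$ and $p(r):=W(r,r+1)\,1\{r<\theta\}$. There is one exception: if $\theta=0$, then $p(0)$ may be any number in $[0,W(0,1)]$. The \emph{indifference equations} require that, for all $s\in[0,L]$,
\begin{align}
\int_{[(s-1)_+,s]}\bigl(W(r,s)-p(r)\bigr)\,dQ(r)&=c_1,\tag{E1}\label{E1}\\
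\int_{[(s-1)_+,s]}(1-s+r)\,P(r,s)\,dQ(r)&=c_2.\tag{E2}\label{E2}
\end{align}

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge2$, $0<c_1\le\dots\le c_n$ and $c=c_2<1$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Payoffs and participation.} In every equilibrium, players $2,\dots,n$ have zero payoff, and players with $c_i>c_2$ never act. Player 1 has zero payoff if $c_1=c_2$, and payoff at least $c_2-c_1$ otherwise.

\item \textbf{Structure of all equilibria.} A strategy profile is an equilibrium if and only if, after permuting players of equal cost, it is a clock profile that satisfies \eqref{E1} and \eqref{E2}. Player 1 then earns $\int p\,dQ$.

\item \textbf{Equal lowest costs.} Let $c_1=c_2$. Choose any $s_3,\dots,s_n\in[0,\infty]$ with $s_j=0$ whenever $c_j>c$. The linear equation
\begin{equation}\label{eq:volterra}
\int_{[0,s]}(1-s+r)_+\prod_{j\ge3}\bigl(1-s\wedge s_j+r\wedge s_j\bigr)_+\,dQ(r)=c\qquad(s\ge0)
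\end{equation}
has a unique nondecreasing right-continuous solution, which reaches $1$ at a unique reading $L$. Freeze $Q$ at $1$ beyond $L$ and choose any $m\in[0,(1-L)_+]$. With independent uniform $\xi_1,\dots,\xi_n$, let
\begin{gather*}
N_i=\{Q(\xi_i+k):k\in\mathbb Z_{\ge0},\ \xi_i+k<\ell_i\},\\
\ell_1=L+m,\qquad \ell_2=L,\qquad \ell_j=s_j\wedge L\quad(j\ge3).
\end{gather*}
Up to permuting the players of cost $c$, these profiles are exactly the equilibria.

\item \textbf{Distinct lowest costs.} Let $c_1<c_2$, and let $n=2$ or $c_2<c_3$. Then \eqref{E1} and \eqref{E2} have exactly one solution. All equilibria have the same payoffs, the same intensity measures and the same strategy for player~1.
\end{enumerate}
\end{theorem}

The solution in (iv) is constructed in Section~\ref{sec:unique}. With $s_j=0$ for $j\ge3$, it is also a solution when $c_1<c_2=c_3$, so an equilibrium always exists.

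For $n$ equal costs, the symmetric equilibrium is the case $s_3=\dots=s_n=\infty$, $m=0$ of (iii). Then \eqref{eq:volterra} is a renewal equation, and
\begin{equation}\label{eq:renewal}
Q=c\,U_n,\qquad U_n(s):=\sum_{k\ge0}\Pr[Y_1+\dots+Y_k\le s],
\end{equation}
where the $Y_k$ are independent with $\Pr[Y_k>y]=(1-y)_+^{n-1}$. The successor map of~\cite{MSM} advances the reading by $1$. Since $U_2(s)=e^s$ on $[0,1]$, \emph{the two-player game with common cost $c$ has a unique equilibrium if and only if $c\le1/e$.} With three or more players of equal cost there is always a continuum.

We prove (i) in Section~\ref{sec:zero}, (ii) in Section~\ref{sec:structure}, and (iii) and (iv) in Section~\ref{sec:unique}. Fix an equilibrium $\sigma$. We begin with two elementary lemmas, the first of which is proved in Appendix~\ref{app:atoms}.

\begin{lemma}\label{lem:atoms}\leavevmode
\begin{enumerate}[label=(\alph*)]
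\item If $x<1$ belongs to an optimal set of $i$, then for every $\delta>0$ some $j\ne i$ has $\Lambda_j[x,x+\delta)>0$.
\item No $\Lambda_i$ has an atom in $[0,1)$, and at most one has an atom at $1$.
\item $\bigcup_iS_i=[x_0,1]$ for some $x_0\in(0,1)$, and each point of this interval lies in at least two of the $S_i$.
\end{enumerate}
\end{lemma}

By (b), the functions $v_i$ are continuous. The sets whose gaps have length at least $c_1$ form a compact space, namely a finite disjoint union of closed subsets of cubes, and $\bar u_i$ is continuous on it. Hence every set in $\supp\sigma_i$ is optimal, and $S_i$ is the union of these sets. We call their gaps the \emph{equilibrium gaps} of $i$.

For $t\in(0,1)$, let $Z_i(t)\in(t,1]\cup\{\infty\}$ be the essential supremum of the first action of $i$ after $t$, where that action is $\infty$ if there is none. By compactness, $i$ has an equilibrium gap $(a,Z_i(t))$ with $a\le t$. Conversely, every equilibrium gap $(a,b)$ of $i$ with $a<t<b$ satisfies $b\le Z_i(t)$. Put
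\[
Z(t):=\min_iZ_i(t),\qquad z(t):=Z(t)\wedge1 .
\]
These functions are nondecreasing. We call $(t,Z(t))$ the \emph{window} at $t$, and we say that $i$ \emph{leads} at $t$ if $V_i(t,Z_i(t))>0$.

For $x\le 1$ we have $v_i(t,x)>0$ if $x<Z_i(t)$. We have $v_i(t,x)=0$ if $x\ge Z_i(t)$, except possibly when $Z_i(t)=1$ and $i$ has an atom. Thus a leader satisfies $Z_i(t)=Z(t)\le1$. Two leaders would both need an atom, so at most one player leads at each $t$.

\begin{lemma}\label{lem:window}
For every $t\in(0,1)$, almost surely no player acts twice in $(t,Z(t))$. In particular,
\begin{equation}\label{eq:linear}
v_i(t,x)=1-\Lambda_i(t,x)\qquad\text{for }t\le x\le z(t).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $i$ acts twice in the window with positive probability. Then she has an equilibrium gap $(a',b')$ with $t<a'<b'<Z(t)$. She also has an equilibrium gap $(a,Z_i(t))$ with $a\le t$. Both sets are optimal, so \eqref{eq:exchange} is an equality, and continuity gives $V_i(t,Z_i(t))=V_i(t,b')>0$. Hence $i$ leads at $t$, $b'<1$, and $v_j(t,b')=v_j(t,Z(t))$ for every $j\ne i$.

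By Lemma~\ref{lem:atoms}(a), some $j\neq i$ acts in $[b',Z(t))$ with positive probability. The last equality shows that she then almost surely acts in $(t,b')$ as well. By the first paragraph, $j$ also leads at $t$, which is impossible.
\end{proof}

\subsection{Zero Payoffs}\label{sec:zero}
We first write each player's payoff as the integral of a profit rate, which vanishes unless she leads. Let $J_i(t)$ be the maximal value of a finite subset of $(t,1]$, computed as in $\bar u_i$ but with the first gap starting at $t$. The maximum is attained, since gaps shorter than $c_i$ can be excluded. The function $J_i$ is nonincreasing. It is $1$-Lipschitz, because discarding the opportunities and the actions in $(t,t']$ loses at most $t'-t$. Let $\pi_i:=-J_i'\ge0$ where the derivative exists, and $\pi_i:=0$ elsewhere. Then
\[
u_i(\sigma)=J_i(0)=\int_0^1\pi_i(t)\,dt .
\]
For $x\in[0,1]$ define
\[
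I(x):=\{t\in(0,x):Z(t)\ge x\},\qquad E_i(x):=\int_{I(x)}\bigl(V_i(t,x)-\pi_i(t)\bigr)dt .
\]
For $x>0$, the set $I(x)$ is a nondegenerate interval with right endpoint $x$, since $Z$ is monotone and $v_k(t,x)\to1$ as $t\uparrow x$ for all $k$.

\begin{lemma}\label{lem:rate}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\pi_i(t)\le V_i(t,Z_i(t))$. In particular, $\pi_i(t)=0$ unless $i$ leads at $t$.
\item If $(a,b)$ is an equilibrium gap of $i$ and $0\le a'<a$, then $\int_{a'}^a\pi_i(t)\,dt\ge\int_{a'}^aV_i(t,b)\,dt$.
\item $E_i\le c_i$ on $[0,1]$, with equality on $S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some optimal continuation from $t$ starts at a point $b\ge Z_i(t)$, possibly $b=\infty$. Indeed, if an optimal continuation starts earlier, exchange it with the tail of an optimal set that has a gap $(a,Z_i(t))$ with $a\le t$. By \eqref{eq:exchange}, both remain optimal. Using the continuation that starts at $b$ from time $t+\varepsilon$ gives $J_i(t)-J_i(t+\varepsilon)\le\int_t^{t+\varepsilon}V_i(y,b)\,dy$. So $\pi_i(t)\le V_i(t,b)\le V_i(t,Z_i(t))$.

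(b) The case $b=\infty$ is trivial. For $a<b\le1$, the inequality $J_i(a)\ge w_i(a,b)-c_i+J_i(b)$ reads
\begin{equation}\label{eq:bellman}
\int_a^b\bigl(V_i(t,b)-\pi_i(t)\bigr)dt\le c_i ,
\end{equation}
and it is an equality for equilibrium gaps. Subtract the equality for $(a,b)$ from the inequality for $(a',b)$.

(c) The inequality is \eqref{eq:bellman}. For $x\in S_i$, take an equilibrium gap $(a,x)$. The integrand $V_i(t,x)-\pi_i(t)$ is nonnegative on $I(x)$ by (a). For $t\in(a,x)\setminus I(x)$ we have $Z(t)<x\le Z_i(t)$, so $V_i(t,x)=0$ and the integrand is nonpositive. Thus $E_i(x)$ is at least the integral over $(a,x)$, which is $c_i$.
\end{proof}

The next lemma is the main step. For $i\ne j$, let $K_{ij}:=\prod_{k\ne i,j}v_k$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $i\ne j$.
\begin{enumerate}[label=(\alph*)]
\item For almost every $t$, one of the measures $\Lambda_i,\Lambda_j$ dominates the other on $(t,z(t))$, and $\Lambda_i$ dominates if $i$ leads at $t$.
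\item For every $x\in S_i$,
\begin{equation}\label{eq:key}
\int_{I(x)}\pi_j(t)\,dt=(c_i-c_j)_++\int_{I(x)}K_{ij}(t,x)\bigl(\Lambda_j(t,x)-\Lambda_i(t,x)\bigr)_+dt .
\end{equation}
\item If $c_i>c_j$, then $\Lambda_i$ has no atom and $\Lambda_i\le\Lambda_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=K_{ij}$, and let $D$ be the restriction of $\Lambda_i-\Lambda_j$ to $[0,1)$, which has no atoms. Let
\[
\Phi:=(E_i-c_i)-(E_j-c_j).
\]
By Lemma~\ref{lem:rate}(c), $\Phi\ge0$ on $S_i$ and $\Phi\le0$ on $S_j$. In Steps 1--3 we name the two players so that $j$ has no atom. Choose $\epsilon\in\{\pm1\}$ with $\epsilon\Phi(1)=|\Phi(1)|$. If $i$ has an atom, then $1\in S_i$ and we take $\epsilon=1$.

\emph{Step 1: a single window.} Fix $t$ and write $z=z(t)$. By \eqref{eq:linear}, $V_i(t,x)-V_j(t,x)=K(t,x)D(t,x)$ for $t<x\le z$. Therefore
\[
\Phi(x)=c_j-c_i+\int_0^1\phi_t(x)\,dt,\qquad
\phi_t(x):=1\{t<x\le z\}\bigl(K(t,x)D(t,x)-\pi_i(t)+\pi_j(t)\bigr).
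\]
Let $k_t:=-d_xK(t,x)$, a nonnegative atomless measure on $(t,z)$. The product rule gives $\phi_t(x)=\nu_t[0,x)-\rho_t[0,x)$ for the following signed measures on $[0,1)$:
\begin{align*}
\nu_t(dx)&:=1\{t<x<z\}\,K(t,x)\,D(dx),\\
\rho_t(dx)&:=\bigl(\pi_i(t)-\pi_j(t)\bigr)\delta_t(dx)+D(t,x)\,k_t(dx)+1\{z<1\}\,\phi_t(z)\,\delta_z(dx).
\end{align*}
It also gives
\begin{equation}\label{eq:parts}
|\nu_t|[0,x)=K(t,x)\,|D|(t,x)+\int_t^x|D|(t,y)\,k_t(dy)\qquad(t<x\le z).
\end{equation}
We claim that
\begin{equation}\label{eq:onewindow}
\|\rho_t\|+\epsilon\phi_t(1)\ \le\ K(t,z)\,|D(t,z)|+\int_t^z|D(t,y)|\,k_t(dy)\ \le\ \|\nu_t\| .
\end{equation}
The second inequality follows from \eqref{eq:parts}. For the first, call $t$ \emph{exceptional} if $i$ leads at $t$ and $v_i(t,z)>0$. If $t$ is not exceptional, it suffices to show
\[
\pi_i(t)+\pi_j(t)+|\phi_t(z)|=K(t,z)\,|D(t,z)| .
\]
This is clear if neither player leads. If $i$ leads, then $\pi_j(t)=0$ and $V_j(t,z)=0$. So $K(t,z)D(t,z)=V_i(t,z)\ge\pi_i(t)$, and the identity holds. If $j$ leads, then $v_j(t,z)=0$ because $j$ has no atom, and the same argument applies. If $t$ is exceptional, then $z=1$, $\epsilon=1$ and $\pi_j(t)=0$, and the claim follows from
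\begin{equation}\label{eq:exceptional}
\pi_i(t)+\phi_t(1)=K(t,1)D(t,1)\le K(t,1)\,|D(t,1)| .
\end{equation}

\emph{Step 2: the opposite inequality.} Let $\nu:=\int\nu_t\,dt$ and $R:=\int|\rho_t|\,dt$. Every $\nu_t$ has a nonnegative density with respect to the same measure $D$, so $|\nu|=\int|\nu_t|\,dt$. Put $\Psi(x):=|\Phi(x)|+R[0,x)$. We show the following estimate, which is in the spirit of Kato's inequality:
\begin{equation}\label{eq:kato}
\Psi(y)-\Psi(x)\ge|\nu|[x,y)\qquad(0\le x<y\le1).
\end{equation}
We know that $|\Phi(y)-\Phi(x)-\nu[x,y)|\le R[x,y)$. With the signs of $\Phi$, this shows that $\Psi(y)-\Psi(x)$ is at least
\[
0\ \text{ if }(x,y)\cap(S_i\cup S_j)=\emptyset,\qquad \nu[x,y)\ \text{ if }x,y\in S_i,\qquad -\nu[x,y)\ \text{ if }x,y\in S_j .
\]
Suppose that $(x,y)$ misses $S_i$, so that $\nu\le0$ there. Cutting $[x,y]$ at its first and last points of $S_j$, if any, gives $\Psi(y)-\Psi(x)\ge0\ge\nu[x,y)$. Cutting a general interval at its first and last points of $S_i$ now gives $\Psi(y)-\Psi(x)\ge\nu[x,y)$. Exchanging the roles of $i$ and $j$ gives the same bound with $-\nu$. Taking the supremum over partitions of $[x,y)$ proves \eqref{eq:kato}.

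\emph{Step 3: equality.} By \eqref{eq:kato} and \eqref{eq:onewindow},
\[
\|\nu\|\le\Psi(1)-\Psi(0)=\epsilon(c_j-c_i)-|c_j-c_i|+\int_0^1\bigl(\|\rho_t\|+\epsilon\phi_t(1)\bigr)dt\le\|\nu\| .
\]
Hence \eqref{eq:kato} is an equality for all $x<y$, both parts of \eqref{eq:onewindow} are equalities for almost all $t$, and $\epsilon(c_j-c_i)\ge0$. In particular, $c_i\le c_j$ if $i$ has an atom.

The function $y\mapsto|D|(t,y)-|D(t,y)|$ is nonnegative and nondecreasing. For almost every $t$, its integral against $k_t+K(t,z)\delta_z$ vanishes. This measure gives mass $K(t,y)>0$ to $(y,z]$ for each $y<z$. So the function is zero, that is, $D$ has a single sign on $(t,z)$. If one of the two players leads and $t$ is not exceptional, \eqref{eq:linear} shows that she has mass $1$ on $(t,z)$ and that the other has less. If $t$ is exceptional, then $K(t,1)>0$ and equality in \eqref{eq:exceptional} gives $D(t,1)\ge0$. This proves (a) for both orders of the pair.

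Equality in \eqref{eq:kato} means that $|\Phi(x)|=|c_i-c_j|+\int(|\nu_t|-|\rho_t|)[0,x)\,dt$. The integrand is zero for $t\ge x$. By equality in \eqref{eq:onewindow}, it is also zero for almost all $t$ with $z(t)<x$. On $I(x)$ we evaluate it by \eqref{eq:parts} and (a), and obtain
\begin{equation}\label{eq:abs}
|\Phi(x)|=|c_i-c_j|+\int_{I(x)}\bigl(K(t,x)\,|D(t,x)|-\pi_i(t)-\pi_j(t)\bigr)dt .
\end{equation}

\emph{Step 4: conclusion.} Identity \eqref{eq:abs} is symmetric in $i$ and $j$, so we drop the naming convention. For $x\in S_i$ we have $|\Phi(x)|=\Phi(x)$. Subtracting the expression for $\Phi(x)$ in Step~1 from \eqref{eq:abs} gives (b).

Let $c_i>c_j$. By Step 3, $i$ has no atom. Suppose that the positive part of $D$ is nonzero. Its support is an uncountable subset of $S_i$, so it contains a point $x<1$ for which $\{t:Z(t)=x\}$ is a null set. For almost every $t\in I(x)$, the interval $(t,z(t))$ then contains $x$, so $\Lambda_j$ does not dominate $\Lambda_i$ on it. By (a), $\pi_j=0$ almost everywhere on $I(x)$. This contradicts (b) and proves (c).
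\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $c_i>c_1$. By Lemma~\ref{lem:compare}(c), $i$ has no atom and $\Lambda_i\le\Lambda_1$. If $i$ led at $t$, then \eqref{eq:linear} would give $\Lambda_i(t,Z(t))=1>\Lambda_1(t,Z(t))$. So $i$ never leads, and her payoff is zero.

Next, let $c_1=c_2$ and suppose that some payoff is positive. Let $t_*<1$ be the largest time such that all $\pi_k$ vanish almost everywhere on $(0,t_*)$. Choose $i$ with
\begin{equation}\label{eq:start}
\int_{t_*}^x\pi_i(t)\,dt>0\qquad\text{for all }x>t_* .
\end{equation}
Then $c_i=c_1$. By Lemma~\ref{lem:compare}(a), there are times $t_\ell\downarrow t_*$ such that $i$ leads at $t_\ell$ and $\Lambda_i$ dominates every $\Lambda_k$ on $(t_\ell,Z(t_\ell))$. Let $y:=\lim Z(t_\ell)\le1$. Then $\Lambda_i$ dominates every $\Lambda_k$ on $(t_*,y)$, and $\Lambda_i(t_*,y)\le1$. Almost surely, the finite set $N_i$ meets each $(t_*,Z(t_\ell)]$, and hence meets $(t_*,y]$. It follows that $y>\max\{t_*,x_0\}$ and, by Lemma~\ref{lem:atoms}(c), that $[\max\{t_*,x_0\},y]\subseteq S_i$.

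Suppose that $t_*<x_0$. Nobody acts before $x_0$, so $i$ leads throughout $(0,x_0)=I(x_0)$. Another player $j$ of cost $c_1$ has $\pi_j=0$ there. This gives the contradiction
\[
c_1=E_i(x_0)=x_0-\int_0^{x_0}\pi_i(t)\,dt<x_0=E_j(x_0)\le c_1 .
\]

Hence $t_*\ge x_0$, and $i$ has an equilibrium gap $(t_*,b)$. Since $b\le Z_i(t_\ell)$ for large $\ell$, we have $b\le y$. Lemma~\ref{lem:rate}(b) and continuity give $V_i(t_*,b)=0$. So some $j\ne i$ has $\Lambda_j(t_*,b)\ge1$. By domination, $\Lambda_j=\Lambda_i$ on $(t_*,b)$, and thus $[t_*,b]\subseteq S_j$. For $x\in[t_*,b]$, identity \eqref{eq:key} with the players exchanged reads
\[
\int_{I(x)}\pi_i(t)\,dt=(c_j-c_i)_++\int_{I(x)}K_{ij}(t,x)\bigl(\Lambda_i(t,x)-\Lambda_j(t,x)\bigr)_+dt .
\]
Both sides are zero at $x=t_*$. The right side is nonincreasing on $[t_*,b]$. Indeed, times $t\ge t_*$ contribute nothing; for $t<t_*$ the last factor does not depend on $x$, while $K_{ij}(t,x)$ and $1\{t\in I(x)\}$ are nonincreasing in $x$. So the left side vanishes at $x=b$. Since $(t_*,b)\subseteq I(b)$, this contradicts \eqref{eq:start}.

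We have shown that $\pi_2=0$ almost everywhere for all cost vectors. Then \eqref{eq:key} with $j=2$ shows that $S_i=\emptyset$ if $c_i>c_2$. Finally, some $i\ne1$ acts, and \eqref{eq:key} with $j=1$ gives $u_1(\sigma)\ge c_2-c_1$.
\end{proof}

\begin{remark}[Cyclic time]\label{rem:circle}
Let time be a circle of length $1$, on which the opportunity goes to the next action in cyclic order. Let $1/h\ge2$ be an integer, and let three players have cost $c=3h/8$. Each draws an independent, uniformly rotated grid of spacing $h$. Player 1 uses all her points, and players 2 and 3 keep each point with probability $3/4$. An action of player 2 or 3 wins at most $h\int_0^1(1-y)(1-\tfrac34y)\,dy=c$, with equality under the given strategies. For player 1, a gap of length $\lambda h$ wins at most
\[
\frac{\lambda h}{16}+h\int_0^1\Bigl(\bigl(1-\tfrac34y\bigr)^2-\frac1{16}\Bigr)dy=\frac{\lambda h}{16}+c,
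\]
with equality at $\lambda=1$. So this is an equilibrium in which player 1 earns $1/16$, although costs are equal. Any proof of zero profit on the interval must therefore use its boundary.
\end{remark}

\subsection{Structure}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), necessity]
\emph{Intensities.} Let $\mathcal P$ be the set of players with zero payoff. It omits at most one player, so the supports of its members cover $[x_0,1]$. Let $i,j\in\mathcal P$ and $x\in S_i$ with $x>x_0$. By \eqref{eq:key}, $\Lambda_i(t,x)\ge\Lambda_j(t,x)$ for almost all $t<x$ close to $x$. By Lemma~\ref{lem:compare}(a), $\Lambda_i\ge\Lambda_j$ on a left neighborhood of $x$. As this holds for every $j\in\mathcal P$, the closed set $S_i$ contains a left neighborhood of each of its points beyond $x_0$. Thus $S_i$ is empty or an interval $[x_0,\tau_i]$.

For two such intervals, the continuous function $x\mapsto\Lambda_i[0,x)-\Lambda_j[0,x)$ is constant on a left neighborhood of every point of $(x_0,\tau_i\wedge\tau_j]$. Hence $\Lambda_i=\Lambda_j$ on $[0,\tau_i\wedge\tau_j)$.

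Two supports contain $1$. Using Lemma~\ref{lem:compare}(c) if $c_1<c_2$, we can therefore relabel players of equal cost so that the following holds: $S_1=S_2=[x_0,1]$, $\Lambda_1\ge\Lambda_2$, only player 1 may have an atom, and each $\Lambda_j$ with $j\ge3$ is the restriction of $\Lambda_2$ to an initial interval. Moreover, $x_0=E_2(x_0)=c$. Define
\[
F(x):=\Lambda_1[0,x),\quad L:=F(1),\quad m:=\Lambda_1(\{1\}),\quad Q:=(F|_{[c,1]})^{-1},\quad B(s):=\Lambda_2[0,Q(s)],
\]
and let $s_j:=F(\tau_j)$, or $s_j:=0$ if $j$ never acts. Here $m<1$, because player 1 acts in $(1-c_1,1)$ with positive probability and then does not act at $1$. So these are admissible data.

\emph{Strategies.} If $x\le1$ and $t<x<Z(t)$, then player 1 acts at most once in $(t,x]$, and not at all with positive probability. So $\Lambda_1(t,x]<1$. If $Z(t)\le1$, somebody acts in $(t,Z(t)]$ almost surely, so $\Lambda_1(t,Z(t)]\ge1$. Therefore
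\begin{equation}\label{eq:Z}
Z(t)=Q(F(t)+1)\ \text{ if }F(t)\le\theta,\qquad Z(t)=\infty\ \text{ otherwise.}
\end{equation}
By Lemma~\ref{lem:window} for rational $t$, almost surely any two actions $x<y$ of the same player satisfy $\Lambda_1(x,y]\ge1$. This gives \ref{C2}.

The readings of player 1's actions before time $1$ form a random subset of $[0,L)$ with Lebesgue intensity and spacing at least $1$. If $L\ge1$, then almost surely each interval $[q,q+1)\subseteq[0,L)$ with rational $q$ contains exactly one reading. So the set is $(\xi+\mathbb Z)\cap[0,L)$ with $\xi$ uniform. If $L<1$, there is at most one reading, and the same representation holds if we draw $\xi$ uniformly from $[L,1)$ when there is none.

Let $\zeta$ be the point of $\xi+\mathbb Z$ in $[L-1,L)$. The action at time $1$ has probability $m$ and requires $\zeta\le\theta$ or $\zeta<0$. If $\theta\ge0$, then $\Pr[\zeta\le\theta]=m$, so it is taken exactly on this event, up to a null set. If $\theta<0$, it is taken only when there is no other action, and we may draw $\xi$ so that it is taken exactly when $\xi\in[L,L+m)$. This proves \ref{C1}, which also shows that $Z_1=Z$.

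\emph{Equations.} Let $r=F(t)$ and $x=Q(s)$ with $s\in[0,L]$. By \eqref{eq:Z}, $I(x)=\{t\in(0,x):r\ge s-1\}$. On this set, \eqref{eq:linear} gives
\begin{equation}\label{eq:voids}
V_1(t,x)=W(r,s),\qquad V_2(t,x)=(1-s+r)P(r,s).
\end{equation}
By \ref{C1}, $(Q(r),Q(r+1))$ is an equilibrium gap of player 1 for every $r\in[0,\theta)$. Parts (a) and (b) of Lemma~\ref{lem:rate} therefore give $\pi_1(t)=p(F(t))$ for almost all $t>c$. They also show that the average of $\pi_1$ over $(0,c)$ equals $W(0,1)$ if $\theta>0$, lies in $[0,W(0,1)]$ if $\theta=0$, and vanishes if $\theta<0$. So we may take this average as $p(0)$. For $x\ge c$, the set $I(x)$ contains all of $(0,c)$ or none of it. Hence \eqref{E1} and \eqref{E2} are the identities $E_1=c_1$ and $E_2=c_2$ on $[c,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), sufficiency]
Take a clock profile that satisfies both equations. Ties have probability zero, so it suffices to show that every $N_i$ is almost surely optimal. Write $r=F(t)$ and $s=F(x)$ for $t<x$. Then $v_1(t,x)=(1-s+r)_+$, and $v_j(t,x)=1-B_j(s)+B_j(r)$ for $j\ge2$ if $s-r\le1$. In particular, \eqref{eq:voids} holds if $s-r\le1$.

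Let $j\ge2$. Then $V_j(t,x)=0$ if $s-r\ge1$. Also $V_j(t,x)\le V_2(t,x)$, with equality if $s\le s_j$. By \eqref{E2}, every gap satisfies $w_j(a,x)\le c\le c_j$; for $x<c$ this is trivial. So $\bar u_j\le0$. Almost surely, each action of $j$ has a reading $s\le s_j$, and its predecessor, if any, has a reading at most $s-1$. It therefore wins exactly $c$, which is its cost. Hence $N_j$ is optimal.

For player 1, put $\pi(t):=p(F(t))\ge0$. We claim that
\begin{equation}\label{eq:dual}
\int_a^x\bigl(V_1(t,x)-\pi(t)\bigr)dt\le c_1\qquad(0\le a<x\le1).
\end{equation}
For $x<c$, the left side is at most $c(1-p(0))$, which is $c_1$ by \eqref{E1} at $s=0$. Let $x\ge c$. Where $r\ge s-1$, the integrand is nonnegative, and its integral over all such $t<x$ is $c_1$ by \eqref{E1}. Where $r<s-1$, we have $r<\theta$ and $V_1(t,x)\le W(r,r+1)=\pi(t)$. This proves \eqref{eq:dual}. Summing over gaps gives $\bar u_1\le\int_0^1\pi=\int p\,dQ$.

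The sets in \ref{C1} attain this bound almost surely. A gap ending at $x<1$ consists of the times $t<x$ with $r>s-1$, so it gives equality in \eqref{eq:dual}. A gap ending at $1$ omits, among the times with $r\ge L-1$, only times with $r<\theta$. There $V_1(t,1)=W(r,r+1)=\pi(t)$, so equality holds again. Finally, if the set has no action at $1$, then $\zeta\ge\theta$, with $\zeta$ as above, and $\pi$ vanishes on its last gap.
\end{proof}

\subsection{Uniqueness and Multiplicity}\label{sec:unique}
It remains to solve the indifference equations. The following lemma is proved in Appendix~\ref{app:volterra}.

\begin{lemma}\label{lem:volterra}
Equation \eqref{eq:volterra} has a unique nondecreasing right-continuous solution, on $[0,\infty)$ and on each initial interval. The solution is locally absolutely continuous, strictly increasing and unbounded, and $Q(0)=c$. If $s_j=0$ for all $j\ge3$, then $Q=cU_2$ and $Q'(s)=Q(s)-Q(s-1)$ almost everywhere.
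\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
In an equilibrium all payoffs are zero, so the proof of necessity above gives $\Lambda_1=\Lambda_2$ on $[0,1)$. Thus $B(s)=s$ on $[0,L]$, and \eqref{E2} is \eqref{eq:volterra} on $[0,L]$. The readings of a player $j\ge2$ have Lebesgue intensity on $[0,s_j)$ and spacing at least $1$. As for player 1, this forces the stated law. Moreover, $p(r)\ge(1-L+r)^{n-1}>0$ for $(L-1)_+<r<\theta$. Since $\int p\,dQ=0$, we get $\theta\le(L-1)_+$, that is, $m\le(1-L)_+$.

Conversely, each listed profile is a clock profile with $B(s)=s$ on $[0,L]$, and it satisfies \eqref{E2}. The bound on $m$ gives $p\equiv0$, where we choose $p(0)=0$ if $\theta=0$. Then \eqref{E1} coincides with \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Here $P\equiv1$, so \eqref{E2} says that $Q=cU_2$ on $[0,L]$ and $L=U_2^{-1}(1/c)$. Let $\beta:=B'$, and let $A(s)$ be the left side of \eqref{E1}. Since $p(r)=W(r,r+1)$ for $r<L-1$, Fubini's theorem and Lemma~\ref{lem:volterra} give
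\begin{align*}
A(s)&=\int_{[0,s]}\Bigl(1-p(r)-\int_r^{s\wedge(r+1)}\beta(y)\,dy\Bigr)dQ(r)\\
&=c\bigl(1-p(0)\bigr)+\int_0^s\bigl(1-p(y)-\beta(y)\bigr)Q'(y)\,dy .
\end{align*}
Thus $A$ is constant if and only if $\beta=1-p$ almost everywhere on $[0,L]$. Up to null sets, this means
\begin{equation}\label{eq:beta}
\beta=0\text{ on }(L,\infty),\qquad\beta=1\text{ on }[\theta_+,L],\qquad\beta(r)=\int_r^{r+1}\beta(y)\,dy\ \text{ for }0\le r<\theta .
\end{equation}
For each $\theta\in[L-1,L)$, this is a linear Volterra equation with bounded kernel, read backwards from $\theta$. It has a unique solution. The solution takes values in $[0,1]$, because Picard iteration preserves this range.

It remains to choose $\theta$ so that the constant value of $A$ is $c_1$. If $\theta<0$, the value is $c\ne c_1$. If $\theta=0$, which requires $L\le1$, the value is $c(1-p(0))$, and it runs once through $[cL,c]$ as $p(0)$ runs through $[0,1-L]$. If $\theta>0$, the value is $A(L)$, and the condition becomes
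\begin{equation}\label{eq:theta}
\int_\theta^L(1-L+r)\,Q'(r)\,dr=c_1 .
\end{equation}
By \eqref{E2} at $s=L$, the left side decreases continuously and strictly from $c\min\{1,L\}$ to $0$ on $[(L-1)_+,L]$. Hence there is exactly one solution. If $c_1<c\min\{1,L\}$, then $\theta$ is the root of \eqref{eq:theta}. Otherwise $\theta=0$. In both cases $p(0)=1-c_1/c$ and $B$ is given by \eqref{eq:beta}.
\end{proof}

\begin{remark}
The hypothesis $c_2<c_3$ in (iv) is needed. Take three players of cost $3/4$ and any equilibrium in (iii) with $m=1-L$. Here $L<2/3$ by Proposition~\ref{prop:bounds} below, so $W(0,1)\ge(1-L)^2>1/9$. With $p(0)=1/9$, the same profile satisfies the indifference equations for the costs $(2/3,3/4,3/4)$. Varying $s_3$ gives a continuum of equilibria with different intensities.
\end{remark}

\section{Cost of Spam}\label{sec:spam}
For the symmetric equilibrium $\sigma^{(n)}$ of $n$ players with cost $c$, \cite[Proposition 4.1]{MSM} states that
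\begin{equation}\label{eq:oldbound}
\frac1c-1<\Spam(\sigma^{(n)})\le\frac{1-c^{n/(n-1)}}{c}.
\end{equation}
The motivating example shows that the upper bound does not extend to all equilibria. The lower bound does.

\begin{proposition}\label{prop:bounds}
If $c_1=c_2=c$, every equilibrium satisfies $1/c-1<\Spam(\sigma)<1/c$. For each $c$, these bounds are the infimum and the supremum over all $n$ and all equilibria with equal costs.
\end{proposition}
\begin{proof}
Let $\mu$ be the probability that nobody captures the opportunity. Payoffs are zero and all active players have cost $c$, so $c\Spam(\sigma)=1-\mu$. For $t$ close to $1$, every player has $\Lambda_i(t,1]<1$, so $\mu>0$. By \eqref{E2} at $s=L$,
\[
\mu\le\int_0^1v_2(t,1)V_2(t,1)\,dt<\int_0^1V_2(t,1)\,dt=c .
\]
For sharpness, let $L_n=U_n^{-1}(1/c)$. By \eqref{eq:oldbound}, $\Spam(\sigma^{(n)})=nL_n\to1/c-1$. For large $n$, Theorem~\ref{thm:main}(iii) allows us to add an atom $m=1-L_n$. The resulting spam $nL_n+1-L_n$ tends to $1/c$.
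\end{proof}

Formula \eqref{eq:renewal} also turns the numerical observation of~\cite{MSM}, that more players generate less spam, into an inequality between renewal functions. We prove it in Appendix~\ref{app:monotone}.

\begin{proposition}\label{prop:monotone}
For every $c\in(0,1)$, $\Spam(\sigma^{(n)})=nU_n^{-1}(1/c)$ is strictly decreasing in $n\ge2$.
\end{proposition}

Finally, we quantify the effect of a cost advantage.

\begin{proposition}\label{prop:unequal}
Under the hypotheses of Theorem~\ref{thm:main}(iv), every equilibrium satisfies
\[
\Bigl|u_1(\sigma)-\Bigl(1-\frac{c_1}{c_2}\Bigr)\Bigr|\le2e\,c_2,\qquad
\Bigl|\Spam(\sigma)-\frac{c_1+c_2}{2c_2^2}\Bigr|<3 .
\]
\end{proposition}
\begin{proof}
Let $\lambda=c_1/c$. We first show that $\int_0^L|\beta-\lambda|\le2$. This is trivial if $L<1$, so let $L\ge1$. Then $\theta>L-1$ and $\beta(0)=1-p(0)=\lambda$.

Let $0\le r\le a\le L-1$. By \eqref{eq:beta}, $\beta(r)$ is the expected value of $\beta$ at the first point beyond $a$ of a random walk that starts at $r$ and has uniform steps in $[0,1]$. This point has density at least $1-y$ at $a+y$, for $0<y<1$. Indeed, the walk visits some $r'\in[a-1,a]$. If $a+y\le r'+1$, one step contributes density $1$. Otherwise, two steps through $[a+y-1,a]$ contribute $1-y$. The laws for different $r$ thus share a part of mass $1/2$. So the oscillation of $\beta$ on $[0,a]$ is at most half of its oscillation on $[0,a+1]$. It follows that $|\beta(r)-\lambda|\le2^{-\lfloor L-r\rfloor}$, which gives the claim.

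Now $u_1(\sigma)-(1-\lambda)=\int_0^L(\lambda-\beta)Q'$. Renewal functions are subadditive, so $Q'(s)=Q(s)-Q(s-1)\le cU_2(1)=ce$. This proves the first bound. The second follows from $\Spam(\sigma)=L+m+\int_0^L\beta$, since $0\le m<1$ and $1/c-1<2L<1/c$ by \eqref{eq:oldbound}.
\end{proof}

\section{Conclusions}
Full rent dissipation in probabilistic backrunning does not depend on symmetric play. It occurs in every equilibrium if the two lowest costs agree, and in none otherwise. When the costs are small and distinct, the cheapest player keeps approximately the share $1-c_1/c_2$ of the opportunity. Before the deadline, her pace is set by her rival's cost alone. Her advantage works by discouraging the rival, and to leading order it reduces spam.

One case is less explicit than the others. If $c_1<c_2=c_3$, Theorem~\ref{thm:main} identifies who may act and who profits, and it gives necessary and sufficient equations for equilibrium. We have not enumerated their solutions. In particular, we do not know whether the exit readings determine the solution in this case.

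\newpage
\appendix
\section{Omitted Proofs}

\subsection{Lemma~\ref{lem:atoms}}\label{app:atoms}
(a) Suppose that almost surely no opponent acts in $[x,x+\delta)$. Let $(x,b)$ be the gap that follows $x$, and shrink $\delta$ so that $x+\delta<b\wedge1$. Moving $x$ to $x+\delta$ raises $\bar u_i$ by $\int_x^{x+\delta}(1-V_i(t,b))\,dt$. By optimality this is zero. So $b\le1$, and almost surely no opponent acts in $[x,b)$. But then deleting $x$ saves $c_i$ and loses nothing, a contradiction.

(b) Let $q:=\Pr[x\in N_i]>0$, so that $x\ge c_1$, and fix $j\ne i$. Choose $\eta\in(0,c_1/2)$ such that, with probability at least $1/2$, no player other than $i$ and $j$ acts in $(x-\eta,x)$. The actions of $i$ are at least $c_1$ apart. So, with probability at least $q/2$, player $i$ acts at $x$ and no opponent of $j$ acts in $(x-\eta,x)$.

Consider an optimal set of $j$ with a gap $(a,y)$, where $x\le y<x+q\eta/2$. Then $a\le y-c_1<x-\eta$. If $y>x$, moving $y$ to $x$ raises $\bar u_j$ by at least $q\eta/2-(y-x)>0$, which is impossible. If $y=x$, ties make the true payoff of the set smaller than its value under $\bar u_j$, and such sets are almost surely not played. Hence, for some $\delta>0$, almost surely no opponent of $i$ acts in $[x,x+\delta)$. For $x<1$ this contradicts (a). For $x=1$ it shows that nobody else has an atom.

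(c) If nobody acted before time $1$, then by (b) one of players 1 and 2 would never act. She would gain by acting just before $1$. So the closed set $\bigcup_iS_i$ has a minimum $x_0\in[c_1,1)$. By (b) and the compactness argument that follows the lemma, each $x\in S_i$ belongs to an optimal set of $i$. If $x<1$, then (a) and (b) show that $x$ is a limit from the right of points of $S_j$, for some $j\ne i$. Thus the union is $[x_0,1]$, and each point of $[x_0,1)$ lies in two supports. There are finitely many supports and they are closed, so the same holds for the point $1$.\qed

\subsection{Lemma~\ref{lem:volterra}}\label{app:volterra}
Let $G(r,s)$ be the integrand in \eqref{eq:volterra}. For $s\ge r$ it is nonincreasing and $(n-1)$-Lipschitz in $s$, and $G(r,r)=1$. Write $G(r,s)=1-\int_r^sk(r,y)\,dy$ with $0\le k\le n-1$. By Fubini's theorem, \eqref{eq:volterra} is equivalent to
\[
Q(s)=c+\int_0^s\int_{[0,y]}k(r,y)\,dQ(r)\,dy .
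\]
This says that $Q(0)=c$ and that $Q$ has a density $q$ with $q(y)=c\,k(0,y)+\int_0^yk(r,y)q(r)\,dr$. On each bounded interval, this Volterra equation has a unique integrable solution. It is given by the Neumann series and is therefore nonnegative.

For $r\le s<s'$ we have $G(r,s')<G(r,s)$ whenever $G(r,s)>0$. So \eqref{eq:volterra} cannot hold at both $s$ and $s'$ if $Q(s)=Q(s')$. Since $G(r,s)\le1\{s-r<1\}$, we also have $Q(s)-Q(s-1)\ge c$, and $Q$ is unbounded. If $s_j=0$ for all $j\ge3$, then \eqref{eq:volterra} is the renewal equation solved by $cU_2$, and $k(r,y)=1\{y-r<1\}$ gives the formula for $Q'$.\qed

\subsection{Proposition~\ref{prop:monotone}}\label{app:monotone}
The notation in this proof is local. Let $H_n(y):=U_n(y/n)$, so that $H_n(\Spam(\sigma^{(n)}))=1/c$. It suffices to show that $H_{n+1}(y)>H_n(y)$ for all $y>0$.

Let $f_n(y):=(1-y/n)_+^{n-1}$ and $\alpha_n:=(n-1)/n$. By \eqref{eq:volterra}, $f_n*dH_n=1$, so the Laplace transforms satisfy $\hat H_n(z)=1/(z^2\hat f_n(z))$. The function $\eta_n:=-f_n'-\alpha_nf_n$ is nonnegative, has integral $1/n$, and satisfies $1-\hat\eta_n=(z+\alpha_n)\hat f_n$. Let $R_n:=\delta_0+\sum_{k\ge1}\eta_n^{*k}$, a nonnegative measure. Comparing transforms gives
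\[
H_{n+1}-H_n=R_n*R_{n+1}*g,\qquad g(y):=\Delta'(y)+\gamma\Delta(y)+\alpha_n\alpha_{n+1}\int_0^y\Delta ,
\]
where $\gamma:=\alpha_n+\alpha_{n+1}\in(1,2)$ and
\[
\Delta(y):=\int_0^y(f_n-f_{n+1})=b^{n+1}-a^n,\qquad a:=\Bigl(1-\frac yn\Bigr)_+,\quad b:=\Bigl(1-\frac y{n+1}\Bigr)_+ .
\]
We have $\Delta\ge0$, with strict inequality on $(0,n+1)$. The ratio $r:=f_n/f_{n+1}=a^{n-1}/b^n$ has logarithmic derivative $(1-y)/((n-y)(n+1-y))$ on $(0,n)$. So $r>1$ on $(0,1]$, and $r$ decreases afterwards. For $y>0$, we have $g>0$ wherever $r\ge1$. In particular, $H_{n+1}>H_n$ on $(0,1]$ for all $n\ge2$.

\paragraph{The case $n\ge3$.} We show that $g>0$ on $(0,\infty)$. Note that
\begin{equation}\label{eq:delta}
\Delta'+\gamma\Delta=a^{n-1}(1-\gamma a)-b^n(1-\gamma b).
\end{equation}
First let $b\ge1/2$ and $r<1$. If $\gamma b\ge1$, then \eqref{eq:delta} is at least $(a^{n-1}-b^n)(1-\gamma b)\ge0$. If $\gamma b<1$, comparison with the point $b=1/2$ gives $r\ge2(1-1/n)^{n-1}>2/e$ and
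\[
\frac{1-\gamma a}{1-\gamma b}=1+\frac{\gamma(1-b)}{n(1-\gamma b)}\ge1+\frac{\gamma}{n(2-\gamma)}>\frac32>\frac e2 .
\]
So \eqref{eq:delta} is nonnegative in both cases, and $g>0$.

Now let $b\le1/2$. From $\int_0^\infty\Delta=1/((n+1)(n+2))$ and $\int_y^\infty\Delta\le b^{n+2}$ we obtain $g\ge C_n-X(b)+Y(b)$, where $a=((n+1)b-1)_+/n$ and
\[
C_n:=\frac{n-1}{(n+1)^2(n+2)},\quad X(b):=b^n(1-\alpha_nb)(1-\alpha_{n+1}b),\quad Y(b):=a^{n-1}(1-\gamma a).
\]
Both $X$ and $Y$ are nonnegative and nondecreasing on $[0,1/2]$. Indeed, $X'/X\ge2n-4$, and $a\le(n-1)/(2n)<(n-1)/(n\gamma)$. The inequality $X(1/2)<C_n$ is equivalent to
\[
2^{n+2}>\frac{(n+1)^2(n+2)^2}{n(n-1)} .
\]
It holds for $n=5$, and from there on the right side less than doubles at each step. For $n=4$ we have $C_4=0.02$, while
\[
X(\tfrac25)<0.013,\qquad X(\tfrac12)-Y(\tfrac25)<0.014 .
\]
For $n=3$ we have $C_3=0.025$, while
\[
X(\tfrac13)<0.022,\qquad X(\tfrac25)-Y(\tfrac13)<0.023,\qquad X(\tfrac12)-Y(\tfrac25)<0.024 .
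\]
By monotonicity, $X-Y<C_n$ on $[0,1/2]$ in all cases, so $g>0$.

\paragraph{The case $n=2$.} Let $M_k(y):=H_k(y)-y$. We show that $M_2<0.72<M_3$ on $[1,\infty)$. The function $H_k$ is the renewal function of a law on $[0,k]$ with mean $1$. So, for $y\ge k$, the renewal equation expresses $M_k(y)$ as an average of $M_k$ over $[y-k,y]$. By iteration, a bound for $M_k$ on an interval of length $k$ in $[0,\infty)$ holds at all later points.

The renewal equation gives $U_2(s)=e^s-(s-1)_+e^{s-1}$ on $[0,2]$. Hence $M_2$ is convex on $[1,2]$ and on $[2,3]$. Its values at $1$, $2$ and $3$ are below $0.65$, $0.719$ and $0.66$. So $M_2\le0.719$ on $[1,3]$, and thus on $[1,\infty)$.

Similarly, $U_3(s)=e^s(\cos s+\sin s)$ on $[0,1]$. The function $h(s):=M_3(3s)=U_3(s)-3s$ is convex on $[0,\pi/4]$ and concave on $[\pi/4,1]$. Since $h(0.6)>0.732$ and $0<h'(0.6)<0.01$, the tangent at $0.6$ gives $h\ge0.726$ on $[0,\pi/4]$. Since $h(1)>0.75$, concavity gives the same bound on $[\pi/4,1]$. So $M_3\ge0.726$ on $[0,3]$, and thus on $[0,\infty)$.\qed

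\end{document}
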